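\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
\title[Large time behavior of a Keller-Segel-fluid model]{Barenblatt profiles and expanding patches for Keller-Segel equations of porous medium type coupled to fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of the Keller-Segel-Stokes system in $\R^3$ with diffusion $\Delta n^{1+\alpha}$, chemotactic flux $\chi n^q\nabla c$ and consumption of oxygen, when the oxygen concentration tends to a constant $c_\infty>0$ at infinity. The behavior changes across the line $\alpha=q-\frac23$. Below it, solutions converge to the Barenblatt profile. Above it, they converge to an expanding ball of uniform density $(q\chi c_\infty t)^{-1/q}$, and the free boundary follows a law that does not involve $\alpha$. For $q=1$ all $\alpha>0$ are covered, including $\alpha=\frac13$, where a third profile appears. The initial data may be large and need no symmetry. The coupling to gravity is assumed to be weak and, for the profiles, to decay at infinity.
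\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the spreading of a colony of aerobic bacteria in an unbounded, oxygenated fluid. The model is
\begin{equation}\label{KS}
\mbox{(KS-PME)}\quad\left\{
\begin{aligned}
&\partial_tn+u\cdot\nabla n=\Delta n^{1+\alpha}-\chi\nabla\cdot(n^q\nabla c),\\
&\partial_tc+u\cdot\nabla c=\Delta c-nc,\\
&\partial_tu-\Delta u+\nabla p=-n\nabla\phi,\qquad\nabla\cdot u=0
\end{aligned}\right.
\end{equation}
in $\R^3\times(0,\infty)$, with constants $\alpha>0$, $q\ge1$ and $\chi>0$. Here $n$ is the cell density, $c$ the oxygen concentration, $u$ the fluid velocity, $p$ the pressure and $\phi$ a given potential. The system is a degenerate version of the model of Tuval et al.\ \cite{Tu}. We write $m=1+\alpha$.

Chung, Hwang, Kang and Kim \cite{CHKK} constructed H\"older continuous solutions of \eqref{KS}, with more general coefficients, on every finite time interval. Our purpose is to find out what the solutions do as $t\to\infty$: how fast they decay, what shape they take, and where the edge of the colony is.

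We fix $c_\infty>0$ and assume that $\nabla\phi\in L^\infty(\R^3)$ and
\begin{equation}\label{data}
\begin{gathered}
0\le n_0\in L^\infty,\qquad(1+|x|^2)n_0\in L^1,\qquad M:=\textstyle\int n_0>0,\\
c_0-c_\infty,\ u_0\in W^{2,1}\cap W^{2,\infty},\qquad\inf c_0>0,\qquad\nabla\cdot u_0=0 .
\end{gathered}
\end{equation}
Let $\Lambda\ge1$ be an upper bound for $\chi$, $c_\infty^{\pm1}$, $\norm{\nabla\phi}_\infty$, $M$, $\norm{n_0}_\infty$ and the norms of $c_0-c_\infty$ and $u_0$ in \eqref{data}.

\begin{definition}[Solutions]\label{def}
A triple $(n,c,u)$ with initial value $(n_0,c_0,u_0)$ is a \emph{solution} if it satisfies \eqref{KS} in the sense of distributions and, for all $T<\infty$ and $2\le r<\infty$,
\begin{gather*}
0\le n\in C([0,T];L^1)\cap L^\infty(\R^3\times(0,T)),\qquad n^m\in L^2(0,T;H^1),\\
c-c_\infty,\ u\in W^{2,1}_r(\R^3\times(0,T)).
\end{gather*}
\end{definition}

Two mechanisms compete. Porous medium diffusion alone spreads the colony to the radius $t^{1/(3\alpha+2)}$. Meanwhile the colony depletes the oxygen around it, and $c_\infty-c$ approaches $c_\infty$ times the Newtonian potential of $n$. Attraction to oxygen therefore acts as a Coulomb repulsion with mobility $n^q$, which alone would give the radius $t^{1/(3q)}$. We set
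\[
\beta=\max\Big\{\frac1{3q},\frac1{3\alpha+2}\Big\},\qquad\lambda=\chi c_\infty,\qquad h(t)=(q\lambda t)^{-1/q},\qquad R(t)=\Big(\frac{3M}{4\pi h(t)}\Big)^{1/3},
\]
and we denote
\[
\mathcal A=\big\{(q,\alpha):\ q\ge1,\ \alpha>\min\{2q-2,\,q-\tfrac56\}\big\}.
\]
The set $\mathcal A$ contains all $\alpha>0$ when $q=1$, the whole region $\alpha\ge q-\frac23$, and all the exponents treated in \cite{CHKK}.

We use two conditions on the coupling to gravity. The number $\epsilon_0>0$ in the first depends only on $q,\alpha,\Lambda$ and is fixed in Section \ref{S4}.
\begin{itemize}
\item[$(P_1)$] Either $\chi M\norm{\nabla\phi}_\infty^2\le\epsilon_0$, or the solution is known to satisfy $\norm{n(t)}_\infty\to0$.
\item[$(P_2)$] Either $\nabla\phi\equiv0$, or $|\nabla\phi(x)|\le C(1+|x|)^{-\sigma}$ for some $\sigma$ with $\min\{3\alpha,3q-2\}<\sigma<2$.
\end{itemize}
Both hold without any restriction on the data when $\nabla\phi\equiv0$, in particular for the fluid-free system. For $q=1$, any decay rate $\sigma>1$ implies $(P_2)$.

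Let us review earlier work. In bounded domains, convergence to constant states was proved by Di Francesco, Lorz and Markowich \cite{DFLM} and by Winkler \cite{W18}, and Jin \cite{J} obtained bounded solutions for $q=1$ and all $\alpha>0$. In the whole space and for linear diffusion, decay and heat kernel asymptotics are known under smallness conditions on the data \cite{DLM,CKL1,CKL2}. Shi, Wang and Yang \cite{SWY} recently proved global regularity for large data in that case, with bounds on finite time intervals. Hassan, Shen and Zhang \cite{HSZ1,HSZ2} treat whole-space consumption models with a logistic source. To our knowledge, no asymptotic profile has been identified for \eqref{KS} with $\alpha>0$, even without the fluid.

There is more literature on equations with a prescribed interaction law. Barenblatt asymptotics go back to \cite{FK,CT}. They were extended to Keller-Segel systems with signal production in \cite{LS}, and to Poisson coupling in \cite{BDM}. For pure Newtonian repulsion with linear mobility, convergence to a patch is due to Bertozzi, Laurent and L\'eger \cite{BLL} and to Serfaty and V\'azquez \cite{SV}. Carrillo, G\'omez-Castro and V\'azquez \cite{CGV} treated superlinear mobility for radial solutions; see also \cite{CE}.

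Table 1 summarizes our results.

\begin{table}[h]
\caption{Large time behavior for $(q,\alpha)\in\mathcal A$}
\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
 & $\norm{n(t)}_\infty$, under $(P_1)$ & profile, under $(P_1)$ and $(P_2)$\\
\hline\hline
$\alpha>q-\frac23$ & $O(t^{-1/q})$ & uniform ball (Theorem \ref{T3})\\
\hline
$\alpha=q-\frac23$ & $O(t^{-1/q})$ & mixed, if $q=1$ (Theorem \ref{T4})\\
\hline
$\alpha<q-\frac23$ & $O(t^{-3/(3\alpha+2)})$ & Barenblatt (Theorem \ref{T4})\\
\hline
\end{tabular}
\end{center}
\end{table}

The first theorem supplies the solutions, together with a bound that is uniform in time.

\begin{theorem}[Bounded solutions]\label{T1}
Let $(q,\alpha)\in\mathcal A$. Then \eqref{KS}, \eqref{data} has a solution. Every solution satisfies $n+|\nabla c|+|u|\le K$ in $\R^3\times(0,\infty)$, where $K=K(q,\alpha,\Lambda)$.
\end{theorem}

Uniqueness is not needed below, since the next three theorems apply to every solution. The first of them allows constant gravity.

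\begin{theorem}[Decay]\label{T2}
Let $(q,\alpha)\in\mathcal A$ and assume $(P_1)$. Then, for $t\ge1$,
\begin{equation}\label{decay}
\norm{n(t)}_\infty\le Ct^{-3\beta},\qquad\norm{c(t)-c_\infty}_\infty+\norm{u(t)}_\infty\le Ct^{-\beta},\qquad\norm{\nabla c(t)}_\infty\le Ct^{-2\beta},
\end{equation}
and
\begin{equation}\label{sharp}
\norm{n(t)}_\infty\le\big(1+Ct^{-1/(3q)}\big)\,h(t).
\end{equation}
\end{theorem}

Above the critical line, the colony becomes a ball of uniform density. Its height, its radius and its free boundary do not depend on $\alpha$ to leading order. We write $\BB_R$ for the ball of radius $R$ about the origin.

\begin{theorem}[Expanding patch]\label{T3}
Let $\alpha>q-\frac23$ and assume $(P_1)$, $(P_2)$. There is $\theta>0$ such that, for $t\ge1$,
\[
\norm{n(t)-h(t)\mathbf 1_{\BB_{R(t)}}}_1+\Big|\frac{\norm{n(t)}_\infty}{h(t)}-1\Big|\le Ct^{-\theta}.
\]
If $n_0$ has compact support, then the Hausdorff distance between $R(t)^{-1}\operatorname{supp}n(t)$ and $\overline{\BB_1}$ is at most $Ct^{-\theta}$.
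\end{theorem}

For the remaining cases let $b\ge0$, and let $\rho_b$ be the unique minimizer of
\begin{equation}\label{F}
\mathcal F(\rho)=\frac1\alpha\int\rho^m+\frac b2\iint\frac{\rho(y)\rho(y')}{4\pi|y-y'|}+\frac\beta2\int|y|^2\rho
\end{equation}
among nonnegative functions of mass $M$. It is radial and compactly supported. For $b=0$ it is the Barenblatt profile $\rho_0(y)=(C_M-\frac{\alpha\beta}{2m}|y|^2)_+^{1/\alpha}$.

\begin{theorem}[Barenblatt and critical profiles]\label{T4}
Assume $(P_1)$, $(P_2)$ and one of the following:
\begin{itemize}
\item[(i)] $(q,\alpha)\in\mathcal A$, $\alpha<q-\frac23$ and $b=0$;
\item[(ii)] $q=1$, $\alpha=\frac13$ and $b=\lambda$.
\end{itemize}
Then $t^{3\beta}n(t^\beta\,\cdot,t)\to\rho_b$ in $L^1(\R^3)\cap L^\infty(\R^3)$ as $t\to\infty$.
\end{theorem}

The main tool is a maximum principle for a combination of $n$ and $c$ in which the term $\Delta c$ cancels exactly (Proposition \ref{Pmax}). It gives the constant in \eqref{sharp}. Without symmetry, this upper bound then forces the colony to be round, through a differential inequality for the second moment and the Coulomb energy. These two quantities also appear in \cite{BLL,SV} for linear mobility. Large data are brought into the range of the maximum principle by a truncated form of the entropy of \cite{DLM,W12,TW}.

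\begin{remark}\upshape
Three questions remain open. We do not know whether $(P_1)$ always holds, that is, whether a strongly forced flow can confine a colony forever. We do not identify the profile on the critical line when $q>1$. Nor do we identify it when $(P_2)$ fails. For constant gravity, the bound $t^{-\beta}$ on the fluid velocity exceeds the spreading speed $t^{\beta-1}$, and we obtain only Theorem \ref{T2}.
\end{remark}

Section 2 collects notation and basic estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, and Theorems \ref{T3} and \ref{T4} in Section 5. Three auxiliary propositions are proved in the appendix.

\section{Preliminaries}

\subsection{Notations and useful inequalities}
Let $Q_r(x_0,t_0)=(x_0+\BB_r)\times(t_0-r^2,t_0]$, and put
\[
v=c_\infty-c,\qquad B=u+\chi n^{q-1}\nabla c .
\]
The first equation of \eqref{KS} then reads $n_t=\Delta n^m-\nabla\cdot(nB)$. Until Section \ref{S43}, constants depend only on $q,\alpha,\Lambda$ unless stated otherwise. From there on they may depend on the solution.

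Let $\Gamma=1/(4\pi|x|)$ and
\[
U_f=\Gamma*f,\qquad E(f)=\frac12\int fU_f,\qquad I(f)=\int|x|^2f .
\]
Splitting the convolution at a suitable radius gives
\begin{equation}\label{pot}
\norm{U_f}_\infty\le C\norm f_1^{2/3}\norm f_\infty^{1/3},\qquad\norm{\nabla U_f}_\infty\le C\norm f_1^{1/3}\norm f_\infty^{2/3}.
\end{equation}
For $f\ge0$, let $f^\#$ be the decreasing rearrangement on $(0,\infty)$ and $k_f(s)=\int_0^sf^\#$. Let $P(s)=(36\pi)^{1/3}s^{2/3}$ be the perimeter of a ball of volume $s$. The Riesz rearrangement inequality \cite{LL} gives
\begin{equation}\label{riesz}
E(f)\le\frac12\int_0^\infty\frac{k_f(s)^2}{P(s)^2}\,ds,
\end{equation}
with equality if $f$ is radially nonincreasing.

\begin{lemma}\label{Lball}
Let $f\ge0$ and $f_R=h\mathbf 1_{\BB_R}$ both have mass $M$. Then $I(f_R)=\frac35MR^2$, $E(f_R)=\frac h3I(f_R)$, and
\[
\frac{E(f)}{E(f_R)}\le\Big(\frac{\norm f_\infty}h\Big)^{1/3},\qquad\frac{I(f)}{I(f_R)}\ge\Big(\frac h{\norm f_\infty}\Big)^{2/3},\qquad\frac{E(f)}{E(f_R)}\ge\Big(\frac{I(f_R)}{I(f)}\Big)^{1/2}.
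\]
\end{lemma}

\begin{proof}
We have $U_{f_R}\ge\frac h6(3R^2-|x|^2)$, with equality in $\BB_R$. This gives the value of $E(f_R)$. The first inequality follows from \eqref{riesz} and $k_f(s)\le\min\{s\norm f_\infty,M\}$. The second is the bathtub principle. Since $E(f_R)^2I(f_R)$ does not depend on $R$, we may prove the third with $R$ chosen so that $I(f_R)=I(f)$. As $E$ is a positive quadratic form,
\[
E(f)-E(f_R)\ge\int U_{f_R}(f-f_R)\ge\frac h6\int(3R^2-|x|^2)(f-f_R)=0 .\qedhere
\]
\end{proof}

We recall three linear estimates. With $\mathbb P$ the Leray projection,
\begin{equation}\label{stokes}
\norm{e^{t\Delta}\mathbb Pf}_\infty\le C_rt^{-3/(2r)}\norm f_r,\qquad1\le r<\infty .
\end{equation}
Let $S(t,s)$ be the solution operator of $\partial_t+u\cdot\nabla-\Delta$, where $u$ is bounded and divergence free. By Nash's argument \cite{N},
\begin{equation}\label{nash}
\norm{S(t,s)f}_\infty\le\min\big\{\norm f_\infty,\ C(t-s)^{-3/2}\norm f_1\big\},
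\end{equation}
with $C$ independent of $u$. Finally, if $w_t+u\cdot\nabla w-\Delta w=f$ and $r|u|\le A$ in $Q_r(x_0,t_0)$, then \cite{LSU}
\begin{equation}\label{grad}
|\nabla w(x_0,t_0)|\le C(A)\big(r^{-1}\sup_{Q_r}|w|+r\sup_{Q_r}|f|\big).
\end{equation}

We also use the following extension of the H\"older estimate of \cite{CHKK}.

\begin{theorem}[{\cite[Theorem 4.1]{KZ}, \cite[Theorem A]{HZ}}]\label{TH}
Let $\rho$ be a weak solution of $\rho_t=\Delta\rho^m-\nabla\cdot(\rho B)$ in $Q_1$, with $0\le\rho\le A$ and $|B|\le A$. Then $\norm\rho_{C^\kappa(Q_{1/2})}\le C$, where $\kappa>0$ and $C$ depend only on $m$ and $A$.
\end{theorem}

\subsection{Basic properties of solutions}
Every solution satisfies $\int n(t)=M$ and $I(n(t))<\infty$. On each bounded time interval, $c$ lies between a positive constant and $\norm{c_0}_\infty$, and $B$ is bounded. By Theorem \ref{TH}, $n$ is uniformly H\"older continuous on $\R^3\times[t_1,t_2]$ whenever $0<t_1<t_2$. Hence $n\to0$ as $|x|\to\infty$, uniformly in $t\in[t_1,t_2]$. By Schauder theory, $c$ is a classical solution for $t>0$, and $n$ is a classical solution in the open set $\{n>0\}$. Integrals involving $\nabla n$ are taken over this set.

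Let $H$ be convex, with $H'$ locally absolutely continuous on $[0,\infty)$ and $H(0)=H'(0)=0$. Put $\Theta(s)=\int_0^s\sigma^qH''(\sigma)\,d\sigma$. Then, in the time-integrated sense,
\begin{equation}\label{chain}
\frac d{dt}\int H(n)+m\int H''(n)n^\alpha|\nabla n|^2=-\chi\int\Theta(n)\Delta c .
\end{equation}
Indeed, if $H''$ vanishes near $0$, then $H(n)$ is supported in a compact subset of $\{n>0\}$ on $[t_1,t_2]$, and we multiply the equation by $H'(n)$. In general we replace $H''$ by $H''\mathbf 1_{(\ell,\infty)}$ and let $\ell\to0$. The right side converges because $\Theta(n)\le Cn$ and $\Delta c\in L^2$.

\begin{lemma}\label{Lfields}
\begin{itemize}
\item[(i)] If $N\ge1$ and $n\le N$ on $[0,T]$, then $|u|\le CN^{1/3}$ and $|\nabla c|\le CN^{1/2}$ on $[0,T]$.
\item[(ii)] If $N\le1$, $t\ge2N^{-2/3}$ and $n\le N$ on $[t-2N^{-2/3},t]$, then at time $t$
\[
|u|+|v|\le CN^{1/3},\qquad|\nabla c|\le CN^{2/3}.
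\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\in[0,T]$ in case (i), and $s\in[t-N^{-2/3},t]$ in case (ii). We use \eqref{stokes} with $r=2$ for the recent past and with $r=1$ otherwise. This gives
\[
\norm{u(s)}_\infty\le C(1+s)^{-3/2}+C\int_0^{N^{-2/3}}\tau^{-3/4}N^{1/2}\,d\tau+C\int_{N^{-2/3}}^\infty\tau^{-3/2}\,d\tau\le CN^{1/3}.
\]
In case (ii), we treat $v(s)=S(s,0)v(0)+\int_0^sS(s,\tau)(nc)\,d\tau$ in the same way, using \eqref{nash}. We obtain $|v(s)|\le CN^{1/3}$, and then apply \eqref{grad} to $v$ with $r=N^{-1/3}$.

In case (i), we apply \eqref{grad} to $c$ with $r=\delta N^{-1/2}$, for a small constant $\delta$. For $t\le r^2$, Duhamel's formula gives instead
\[
\norm{\nabla c(t)}_\infty\le\norm{\nabla c_0}_\infty+Cr\Big(N+N^{1/3}\sup_{s\le t}\norm{\nabla c(s)}_\infty\Big),
\]
and the last term is absorbed.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The following De Giorgi type estimate does not involve $u$, and it uses $\nabla c$ only where $n$ is large. It is proved in the appendix.

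\begin{proposition}\label{PDG}
Let $\varsigma\in\{\frac18,\frac14\}$ and $N>0$. Suppose that on $[t_0,t_1]$ we have $n\le N$, and $\chi n^{q-1}|\nabla c|\le V$ wherever $n>\varsigma N$. Put
\[
\epsilon=VN^{-\alpha-1/3},\qquad S=(t_1-t_0)N^{\alpha+2/3}.
\]
\begin{itemize}
\item[(i)] There are $\epsilon_1,L>0$ such that, if $\epsilon\le\epsilon_1$, then $n\le2\varsigma N$ for $t_0+LN^{-\alpha-2/3}\le t\le t_1$.
\item[(ii)] For $a\in(0,1]$ there is $\epsilon_2(a)>0$ such that, if $n(t_0)\le\varsigma N$ and $\epsilon^2S^{1-a}\le\epsilon_2(a)$, then $n\le2\varsigma N$ on $[t_0,t_1]$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $T<\infty$ and let $N=\sup_{[0,T]}\norm{n(t)}_\infty$. We show that $n\le N/2$ if $N$ exceeds a constant depending on $q,\alpha,\Lambda$. This contradiction bounds $n$, and Lemma \ref{Lfields}(i) then bounds $u$ and $\nabla c$. We may assume $N\ge8\Lambda$. By Lemma \ref{Lfields}(i), $V=CN^{q-1/2}$ is admissible in Proposition \ref{PDG}, and it gives $\epsilon=CN^{q-5/6-\alpha}$.

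$\bullet$ (Case $\alpha>q-\frac56$.) Here $\epsilon$ is small, and Proposition \ref{PDG}(ii) with $a=1$ gives $n\le N/2$.

$\bullet$ (Case $2q-2<\alpha\le q-\frac56$.) Put $\theta=\frac12(\alpha+2-2q)>0$ and $\tau=N^{\theta-1}$. On $[0,\min\{\tau,T\}]$ we have $\epsilon^2S\le CN^{-\theta}$. Proposition \ref{PDG}(ii), with $\varsigma=\frac18$ and a small $a$, gives $n\le N/4$ on this interval.

Now let $t_0\in[\tau,T]$ and $n(x_0,t_0)>N/4$. The function
\[
N^{-1}n(x_0+N^{\alpha/2}\tau^{1/2}y,\,t_0+\tau s)
\]
solves the equation of Theorem \ref{TH} with a drift bounded by $CN^{-\theta/2}$. Hence there is a constant $\delta>0$ such that, with $r=\delta\tau^{1/2}$,
\[
n\ge N/8\qquad\text{for }\max_i|(x-x_0)_i|\le r,\quad t_0-r^2\le t\le t_0 .
\]
On this set $c_t+u\cdot\nabla c-\Delta c+\frac N8c\le0$. Let $k=\sqrt N/4$. For large $N$ we have $k^2+k|u|\le N/8$, so the comparison principle gives
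\[
c\le\norm{c_0}_\infty\Big(e^{-N(t-t_0+r^2)/8}+2e^{-kr}\sum_{i=1}^3\cosh\big(k(x-x_0)_i\big)\Big).
\]
Since $kr=\delta N^{\theta/2}/4$, it follows that $c\le C\exp(-N^{\theta/2}/C)$ in $Q_{N^{-1/2}}(x_0,t_0)$. By \eqref{grad}, $|\nabla c(x_0,t_0)|\le1$.

Thus on $[\tau,T]$ we may take $\varsigma=\frac14$ and $V=\chi N^{q-1}$. Then $\epsilon=\chi N^{q-4/3-\alpha}$ is small, and Proposition \ref{PDG}(ii) with $a=1$ gives $n\le N/2$.

It remains to construct a solution, which is now standard (compare \cite[Section 5]{CHKK}). Replace $\Delta n^m$ by $\Delta(n+\varepsilon)^m$ and mollify $n_0$. The resulting uniformly parabolic triangular system has a local solution, which can be continued as long as $n$ stays bounded. The argument above applies to it. Indeed, the diffusivity in Proposition \ref{PDG} is only larger, and Theorem \ref{TH} applies to $n+\varepsilon$ with the drift $nB/(n+\varepsilon)$. So the approximate solutions are global and uniformly bounded.

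On finite intervals, maximal regularity bounds $v$ and $u$ in $W^{2,1}_r$. The identity \eqref{chain} with $H(s)=s^2$ bounds $\nabla(n+\varepsilon)^m$ in $L^2$, and the second moments are bounded. By Theorem \ref{TH}, a subsequence converges locally uniformly for $t>0$. The limit attains $n_0$ weakly, and \eqref{chain} gives $\limsup_{t\to0}\norm{n(t)}_2\le\norm{n_0}_2$. Hence $n_0$ is attained strongly, and the limit is a solution.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We first show that $n$ is small on some long time interval. We then show that it stays small and decays.

\subsection{Entropy estimate}

\begin{proposition}\label{Pent}
Let $\eta,L>0$. There is $\epsilon_0=\epsilon_0(\eta,L,q,\alpha,\Lambda)>0$ such that, if $\chi M\norm{\nabla\phi}_\infty^2\le\epsilon_0$, then $n\le\eta$ on some time interval of length $L$.
\end{proposition}

\begin{proof}
Let $J=\int c|\nabla^2\log c|^2$. Integrating by parts in $\int|\nabla\log c|^2\,\nabla\log c\cdot\nabla c$ gives $\int|\nabla c|^4/c^3\le CJ$, and hence also $\int|\Delta c|^2/c\le CJ$. Multiplying the equation for $c$ by $-\Delta c/c+|\nabla c|^2/(2c^2)$, we obtain the identity (see \cite{W12})
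\begin{equation}\label{fisher}
\frac d{dt}\int\frac{|\nabla c|^2}{2c}+J+\int\frac{n|\nabla c|^2}{2c}=\int n\Delta c-\int\frac{\nabla c\cdot(\nabla u)\nabla c}c .
\end{equation}
For $0<\delta\le1$ we take $H''(s)=(s+\delta)^{-q}$ in \eqref{chain}. Then $H\ge0$, and
\[
0\le n-\Theta(n)\le\int_0^n\frac{q\delta}{s+\delta}\,ds\le q\sqrt{\delta n}.
\]
We add $\chi$ times \eqref{fisher} to \eqref{chain}. Since $c\le\norm{c_0}_\infty$, the right side of the sum is at most
\[
\chi\int q\sqrt{\delta n}\,|\Delta c|+\chi\int\frac{|\nabla u||\nabla c|^2}c\le\chi J+C\chi\big(\delta+\norm{\nabla u}_2^2\big).
\]
The Stokes equations and the Sobolev inequality give
\[
\frac d{dt}\norm u_2^2+\norm{\nabla u}_2^2\le C\norm{\nabla\phi}_\infty^2\norm n_{6/5}^2\le CM\norm{\nabla\phi}_\infty^2 .
\]
We use $H''(n)\ge(K+1)^{-q}$, average over $[0,T]$, and let first $T\to\infty$ and then $\delta\to0$. The result is
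\begin{equation}\label{avg}
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int n^\alpha|\nabla n|^2\le C\chi M\norm{\nabla\phi}_\infty^2\le C\epsilon_0 .
\end{equation}

Suppose that $n(x_0,t_0)>\eta$ with $t_0\ge2$. By Theorems \ref{T1} and \ref{TH}, $n\ge\eta/2$ in $Q_r(x_0,t_0)$ for some $r=r(\eta)\le\frac12$. The Sobolev inequality for $(n-\eta/4)_+$ then gives
\[
\int_{t_0-1}^{t_0}\!\int n^\alpha|\nabla n|^2\ge\omega(\eta)>0 .
\]
If $C\epsilon_0(L+1)<\omega(\eta)$, then \eqref{avg} provides arbitrarily late intervals of length $L+1$ on which the integral is smaller than $\omega(\eta)$. On the last $L$ units of time of such an interval, $n\le\eta$.
\end{proof}

\subsection{A maximum principle}
Let $a(s)=ms^\alpha$, and define $s_0\in(0,1)$ by $a(s_0)=\frac12$. On $(0,s_0]$, let $\Psi$ be a function with
\[
\Psi'(s)=\frac{1-a(s)}{s^q}.
\]
Then $s\Psi'(s)\ge\frac12$. Where $n$ and $|v|$ are small, we can therefore define $\tilde n$ by
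\[
\Psi(\tilde n)=\Psi(n)-\chi v,
\]
with $\tilde n=0$ where $n=0$. It satisfies $|\log(\tilde n/n)|\le2\chi|v|$. We put $Y(t)=\max_x\tilde n(x,t)$.

\begin{proposition}\label{Pmax}
There are $N_0,C_1>0$ with $C_1N_0^{1/3}\le\frac18$ such that the following holds. Let $N\le N_0$ and $t_0\ge2N^{-2/3}$, and suppose that $n\le N$ on $[t_0-2N^{-2/3},t_1]$. Then on $[t_0,t_1]$ the function $Y$ is Lipschitz,
\begin{equation}\label{Yn}
\big|\log\big(Y/\norm n_\infty\big)\big|\le C_1N^{1/3},
\end{equation}
and
\begin{equation}\label{Yode}
Y'\le-\lambda Y^q\big(Y-C_1N^{4/3}\big)\qquad\text{for a.e. $t$ with }Y\ge C_1N^{4/3}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{Lfields}(ii) shows that $\tilde n$ is well defined and gives \eqref{Yn}. The maximum of $\tilde n$ is attained in a compact subset of $\{n>0\}$, where $n$ is classical. So $Y$ is Lipschitz, and for a.e.\ $t$ we have $Y'=\partial_t\tilde n$ at every maximum point.

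Let $Z=\Psi(n)-\chi v$. At such a point,
\[
\Psi'\nabla n=-\chi\nabla c,\qquad\Psi'\Delta n\le-\chi\Delta c-\Psi''|\nabla n|^2,\qquad u\cdot\nabla Z=0 .
\]
The equation for $n$ is
\[
n_t+u\cdot\nabla n=a\Delta n+a'|\nabla n|^2-\chi n^q\Delta c-\chi qn^{q-1}\nabla n\cdot\nabla c .
\]
Therefore
\begin{align*}
Z_t\le{}&\big[-a-(1-a)+1\big]\chi\Delta c+(a'\Psi'-a\Psi'')|\nabla n|^2\\
&+q\chi^2n^{q-1}|\nabla c|^2-\chi nc .
\end{align*}
The bracket vanishes. Moreover,
\[
a'\Psi'-a\Psi''=n^{-q-1}a\big(\alpha+q(1-a)\big),\qquad|\nabla n|\le2\chi n^q|\nabla c| .
\]
Hence, by Lemma \ref{Lfields}(ii) and \eqref{Yn},
\[
\Psi'(Y)Y'\le-\chi nc+(2\alpha+3q)\chi^2n^{q-1}|\nabla c|^2\le-\lambda\big(Y-C_1N^{4/3}\big).
\]
Since $1/\Psi'(Y)\ge Y^q$, this proves \eqref{Yode}.
\end{proof}

\subsection{Proof of the decay estimates}\label{S43}
We define $\epsilon_0$ in $(P_1)$ by Proposition \ref{Pent} with $\eta=N_0/2$ and $L=2N_0^{-2/3}$.

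\begin{proof}[Proof of Theorem \ref{T2}]
By $(P_1)$, there is $t_0$ such that $n\le N_0/2$ on $[t_0-2N_0^{-2/3},t_0]$. Suppose that $\norm{n(t)}_\infty$ reaches $N_0$ for the first time at some $t_1>t_0$. On $[t_0,t_1]$, $Y$ decreases whenever $Y\ge N_0/4$, by \eqref{Yode}. With \eqref{Yn} we get $\norm{n(t_1)}_\infty\le e^{1/4}N_0/2<N_0$, a contradiction. So $n\le N_0$ for all $t\ge t_0$.

Next, suppose that $n\le N\le N_0$ for all $t\ge T$. For $t\ge T+2N^{-2/3}$ we have $Y'\le-\frac\lambda2Y^{q+1}$ whenever $Y\ge N/4$. Hence $n\le N/2$ for all $t\ge T+CN^{-q}$. Iterating with $N=2^{-j}N_0$ gives $\norm{n(t)}_\infty\le Ct^{-1/q}$.

For large $t$ we may now apply Proposition \ref{Pmax} near time $t$ with $N=Ct^{-1/q}$. Let $W=Y^{-q}$. By \eqref{Yode},
\[
W'\ge q\lambda\big(1-Ct^{-1/(3q)}\big)\qquad\text{whenever }W\le2q\lambda t .
\]
So $\min\{W,2q\lambda t\}$ satisfies this differential inequality for almost all large $t$. It follows that $W\ge q\lambda t-Ct^{1-1/(3q)}$. Together with \eqref{Yn}, this proves \eqref{sharp}.

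$\bullet$ (Case $\alpha\ge q-\frac23$.) Here $3\beta=1/q$, so $\norm{n(t)}_\infty\le Ct^{-3\beta}$.

$\bullet$ (Case $\alpha<q-\frac23$.) Let $n\le N$ for $t\ge T$, with $N$ small. By Lemma \ref{Lfields}(ii), Proposition \ref{PDG} applies for $t\ge T+2N^{-2/3}$ with $V=CN^{q-1/3}$. Then $\epsilon=CN^{q-2/3-\alpha}\le\epsilon_1$, so $n\le N/2$ for $t\ge T+CN^{-\alpha-2/3}$. Iterating, we obtain $\norm{n(t)}_\infty\le Ct^{-3/(3\alpha+2)}=Ct^{-3\beta}$.

Since $\beta<\frac12$, the other bounds in \eqref{decay} follow from Lemma \ref{Lfields}(ii) with $N=Ct^{-3\beta}$.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Theorem \ref{T4}}

In this section $t$ is large, $U=U_{n(t)}$, and $\theta\in(0,\beta)$ is an exponent that may decrease from line to line.

\subsection{Reduction to Newtonian repulsion}

\begin{lemma}\label{Lred}
Under $(P_1)$ and $(P_2)$,
\begin{equation}\label{red}
n_t=\Delta n^m+\lambda\nabla\cdot(n^q\nabla U)-\nabla\cdot(ne),\qquad\norm{e(t)}_\infty\le Ct^{\beta-1-\theta},
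\end{equation}
where $e=B+\lambda n^{q-1}\nabla U$.
\end{lemma}

\begin{proof}
We first show that $\norm{u(t)}_\infty\le Ct^{\beta-1-\theta}$. The term $e^{t\Delta}u_0$ is $O(t^{-3/2})$, which settles the case $\nabla\phi\equiv0$. Otherwise we split the space at $|x|=s^\beta$ and use \eqref{decay} to get
\[
\norm{n(s)\nabla\phi}_r\le C(1+s)^{-\beta(3+\sigma-3/r)},\qquad1\le r<3/\sigma .
\]
In Duhamel's formula we use \eqref{stokes} with some $r\in(\frac32,\frac3\sigma)$ when $t-s\le t^{2\beta}$, and with $r=1$ otherwise. The ranges $s\ge t/2$ and $s\le t/2$ contribute at most $Ct^{-\beta(1+\sigma)}$ and $Ct^{-1/2-\beta\sigma}$, respectively. Both are $O(t^{\beta-1-\theta})$, because $\beta<\frac12$ and $\sigma>\frac1\beta-2$.

In particular $|u|+|B|\le Ct^{-\beta-\theta}$. Since $U_t=-n^m-\nabla\Gamma*(nB)$, the function $w=v-c_\infty U$ satisfies
\[
w_t-\Delta w=-nv-u\cdot\nabla v+c_\infty n^m+c_\infty\nabla\Gamma*(nB).
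\]
By \eqref{decay} and \eqref{pot}, the right side is $O(t^{-3\beta-\theta})$ and $w=O(t^{-\beta})$. We apply \eqref{grad} to this heat equation with $r=t^{\beta+\theta/2}$ and find $|\nabla w|\le Ct^{-2\beta-\theta/2}$. Finally $e=u-\chi n^{q-1}\nabla w$ and $3q\beta\ge1$, which gives \eqref{red}.
\end{proof}

\subsection{The patch}
For the free boundary we need the following estimate. It is proved in the appendix.

\begin{proposition}\label{Pfront}
Suppose that $n\le N\le K$ and $|B(x,t)|\le V(t)$ on $[T,T']$, with $V$ bounded, and that $n(T)$ vanishes outside $\BB_{r_0}$. Then, for $t\in[T,T']$, $n(t)$ vanishes outside the ball of radius
\[
r_0+\int_T^tV+C\Big(1+\sqrt{N^\alpha(T'-T)}\,\log\big(2+N^{-1}\big)\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\beta=1/(3q)$ and $(3\alpha+2)\beta>1$. We write $\delta$ for any positive quantity of the form $Ct^{-\theta}$. Let $n_*=h\mathbf 1_{\BB_R}$, $E_*=E(n_*)$ and $I_*=I(n_*)$. Define
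\[
X=\Big(\frac{I(n)}{I_*}\Big)^{1/2},\qquad\mathcal E=\frac{E(n)}{E_*},\qquad D=\frac{t\lambda}{\beta E_*}\int n^q|\nabla U|^2 .
\]
By \eqref{sharp}, \eqref{pot} and Lemma \ref{Lball},
\begin{equation}\label{static}
\mathcal E\le1+\delta,\qquad X\ge1-\delta,\qquad\mathcal E\ge1/X,\qquad D\le C .
\end{equation}

\emph{Step 1: the second moment.} Testing \eqref{red} with $U$ and with $|x|^2$ gives
\begin{align}
\frac d{dt}E(n)&=-\int n^{m+1}-\lambda\int n^q|\nabla U|^2+\int ne\cdot\nabla U,\label{dE}\\
\frac d{dt}I(n)&=6\int n^m-2\lambda\int n^qx\cdot\nabla U+2\int nx\cdot e .\label{dI}
\end{align}
Since $E_*$ is a multiple of $t^{-\beta}$ and $|\nabla U|\le Ct^{-2\beta}$, \eqref{dE} implies
\begin{equation}\label{odeE}
t\mathcal E'\le\beta(\mathcal E-D)+\delta .
\end{equation}
By the Cauchy-Schwarz inequality, \eqref{dI} implies
\[
\frac d{dt}\sqrt{I(n)}\le\frac{3\int n^m}{\sqrt{I(n)}}+\Big(\lambda\norm n_\infty^{q-1}\,\frac{\beta E_*D}t\Big)^{1/2}+\sqrt M\,\norm e_\infty .
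\]
The first term is $O(t^{-(3\alpha+1)\beta})$. This is $O(t^{\beta-1-\theta})$ because $\alpha>q-\frac23$. For the second term we use \eqref{sharp} and the identity
\[
\lambda h^{q-1}E_*=\tfrac13\lambda h^qI_*=\beta I_*/t .
\]
Since $\sqrt{I_*}$ is a multiple of $t^\beta$, we obtain
\begin{equation}\label{odeX}
tX'\le\beta(\sqrt D-X)+\delta .
\end{equation}

Put $\Xi=2X+\mathcal E-3$. From \eqref{odeE}, \eqref{odeX}, the inequality $2\sqrt D-D\le1$ and \eqref{static},
\[
t\,\Xi'\le\beta(1-2X+\mathcal E)+\delta=-\beta\,\Xi+2\beta(\mathcal E-1)+\delta\le-\beta\,\Xi+\delta .
\]
Hence $\Xi\le\delta$. On the other hand, if $X\ge1$, then $\Xi\ge2X+1/X-3\ge X-1$. We conclude that
\begin{equation}\label{Xbound}
X\le1+\delta .
\end{equation}

\emph{Step 2: convergence.} By Lemma \ref{Lball} and \eqref{Xbound}, $\norm n_\infty\ge hX^{-3}\ge(1-\delta)h$. Also,
\[
\int(|x|^2-R^2)(n-n_*)=I(n)-I_*\le\delta R^2 .
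\]
In $\BB_R$ the integrand is at least $-\delta hR^2$, by \eqref{sharp}. Therefore
\[
\int_{|x|>R}(|x|^2-R^2)\,n\le\delta R^2 .
\]
So the mass outside $\BB_{(1+\sqrt\delta)R}$ is at most $C\sqrt\delta$. By \eqref{sharp}, the mass in $\BB_{(1+\sqrt\delta)R}\setminus\BB_R$ is at most $C\sqrt\delta$ as well. Thus
\[
\norm{n-n_*}_1=2\int(n-n_*)_+\le C\sqrt\delta,
\]
which is the first assertion.

\emph{Step 3: the free boundary.} We have $\norm{\nabla U_{n_*}}_\infty=hR/3$. By Step 2 and \eqref{pot}, $\norm{\nabla U}_\infty\le(1+\delta)hR/3$. Hence
\[
\norm{B(t)}_\infty\le(1+\delta)\,\frac{\lambda h^qR}3=(1+\delta)R'(t).
\]
By Proposition \ref{Pfront}, the support stays bounded on finite time intervals. On $[T,2T]$ with $T$ large, we apply the same proposition with $V=(1+\delta)R'$ and $N=CT^{-3\beta}$. The error term is
\[
C\big(1+T^{(1-3\alpha\beta)/2}\log T\big)\le CT^{\beta-\theta}.
\]
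Summing over dyadic intervals, we find $\operatorname{supp}n(t)\subset\BB_{(1+\delta)R(t)}$. Conversely, by Step 2, every ball of radius $C\delta^{1/3}R$ centered in $\BB_R$ meets the support.
\end{proof}

\subsection{The Barenblatt and critical profiles}
The functional \eqref{F} is strictly convex. The direct method gives a unique minimizer $\rho_b$, which is therefore radial. It satisfies
\begin{equation}\label{EL}
\frac m\alpha\rho_b^\alpha=\Big(C_M-bU_{\rho_b}-\frac\beta2|y|^2\Big)_+
\end{equation}
for some constant $C_M$. In particular it is H\"older continuous and compactly supported. For a density $\rho$ we write
\[
\Pi_\rho=\frac m\alpha\rho^\alpha+bU_\rho+\frac\beta2|y|^2 .
\]
The next proposition is a Talenti type comparison \cite{Ta}. It is proved in the appendix.

\begin{proposition}\label{Pcomp}
Let $\rho\ge0$ be bounded and uniformly H\"older continuous, with mass $M$. If $\Pi_\rho$ is locally constant in $\{\rho>0\}$, then $\int\rho^m\le\int\rho_b^m$ and $E(\rho)\le E(\rho_b)$.
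\end{proposition}

\begin{proof}[Proof of Theorem \ref{T4}]
Now $\beta=1/(3\alpha+2)$. Let $s=\log t$ and $\rho(y,s)=t^{3\beta}n(t^\beta y,t)$. In case (i) we have $3q\beta>1$, so $\lambda n^{q-1}\nabla U=O(t^{\beta-1-\theta})$ can be included in $e$. In both cases \eqref{red} becomes
\[
\rho_s=\nabla\cdot(\rho\nabla\Pi_\rho)-\nabla\cdot(\rho\tilde e),\qquad\norm{\tilde e(s)}_\infty\le C\exp(-\theta s).
\]
Let $\mathcal D=\int\rho|\nabla\Pi_\rho|^2$. We combine \eqref{chain} for $H(n)=n^m/\alpha$, which also shows that $\mathcal D$ is locally integrable in $s$, with \eqref{dE} and \eqref{dI}. This gives
\[
\frac d{ds}\mathcal F(\rho)=-\mathcal D+\int\rho\,\tilde e\cdot\nabla\Pi_\rho\le-\frac12\mathcal D+C\exp(-2\theta s).
\]
So $\mathcal F(\rho(s))$ has a limit $\mathcal F_\infty$, the second moments are bounded, and $\mathcal D(s_k)\to0$ along some sequence $s_k\to\infty$.

For large $T$, the functions $T^{3\beta}n(T^\beta x,Tt)$ are uniformly bounded on $\frac12\le t\le2$, and they solve the equation of Theorem \ref{TH} with uniformly bounded drifts. Thus the functions $\rho(s)$ are uniformly H\"older continuous. With the moment bound, they form a precompact family in $L^1\cap L^\infty$. We may assume that $\rho(s_k)\to\rho_\infty$ in this space.

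On compact subsets of $\{\rho_\infty>0\}$, the functions $\Pi_{\rho(s_k)}$ converge uniformly and their gradients tend to $0$ in $L^2$. Hence $\rho_\infty$ satisfies the hypotheses of Proposition \ref{Pcomp}. Next, we have the identity
\[
\int\rho\,y\cdot\nabla\Pi_\rho=\beta I(\rho)-3\int\rho^m-bE(\rho).
\]
Its left side tends to $0$ along $s_k$, and it vanishes for $\rho=\rho_b$. We use it to eliminate $I$ from $\mathcal F$, and then apply Proposition \ref{Pcomp}:
\[
\mathcal F_\infty=\Big(\frac1\alpha+\frac32\Big)\int\rho_\infty^m+\frac{3b}2E(\rho_\infty)\le\Big(\frac1\alpha+\frac32\Big)\int\rho_b^m+\frac{3b}2E(\rho_b)=\mathcal F(\rho_b).
\]
By lower semicontinuity, every limit point of $\rho(s)$ as $s\to\infty$ minimizes $\mathcal F$. It therefore equals $\rho_b$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{PDG}}
Put $\rho(y,s)=N^{-1}n(N^{-1/3}y,\,t_0+N^{-\alpha-2/3}s)$ for $0\le s\le S$. Then $\rho\le1$ and $\int\rho=M$, and the rescaled chemotactic flux is at most $\epsilon$ on $\{\rho>\varsigma\}$. Let
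\[
\ell_j=\varsigma(2-2^{-j}),\qquad z_j(s)=\int(\rho-\ell_j)_+^2 .
\]
By \eqref{chain} with $H=(\,\cdot-N\ell_j)_+^2$,
\[
z_j'+2m\varsigma^\alpha\int|\nabla(\rho-\ell_j)_+|^2\le2\epsilon\int|\nabla(\rho-\ell_j)_+| .
\]
As long as $|\{\rho>\ell_j\}|\le\mu_j$, the Young, H\"older and Sobolev inequalities give
\begin{equation}\label{zj}
z_j'+C^{-1}\mu_j^{-2/3}z_j\le C\epsilon^2\mu_j .
\end{equation}
Moreover, $|\{\rho>\ell_{j+1}\}|\le C4^jz_j$ and $|\{\rho>\ell_0\}|\le8\Lambda$.

(i) Let $\mu_j=8^{1-j}\Lambda$, and suppose that $|\{\rho>\ell_j\}|\le\mu_j$ for $s\ge s_j$. This holds for $j=0$ with $s_0=0$. Since $z_j(s_j)\le\mu_j$, \eqref{zj} yields
\[
|\{\rho>\ell_{j+1}\}|\le C\mu_j\Big(4^j\exp\big(-4^j(s-s_j)/C\big)+\epsilon^2\Big).
\]
If $\epsilon$ is small, this is at most $\mu_{j+1}$ for $s\ge s_{j+1}:=s_j+C'(j+1)4^{-j}$, where $C'$ is a large constant. So $\rho\le2\varsigma$ for $s\ge L:=\lim s_j$.

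(ii) Let $\mu_j=\sup_s|\{\rho>\ell_j\}|$. Now $z_j(0)=0$, so \eqref{zj} gives $z_j\le C\epsilon^2\mu_j\min\{\mu_j^{2/3},S\}$. Hence
\[
\mu_{j+1}\le C4^j\epsilon^2S^{1-a}\mu_j^{1+2a/3}.
\]
If $\epsilon^2S^{1-a}$ is small, then $\mu_j\to0$. \qed

\subsection{Proof of Proposition \ref{Pfront}}
Fix a unit vector $\nu$, and put
\[
\xi=x\cdot\nu-r_0-1-\int_T^tV .
\]
In the half space $\{x\cdot\nu>r_0\}$ we may extend $n$ by zero to $t<T$ as a weak solution. By Theorems \ref{T1} and \ref{TH}, $n(t)$ is then $\kappa$-H\"older continuous in $\{\xi\ge0\}$, uniformly for $t\in[T,T']$.

Suppose that $n\le N_j:=2^{-j}N$ in $\{\xi>\xi_j\}$ on $[T,T']$. This holds for $j=0$ with $\xi_0=0$. Let
\[
l_j^2=N_j^\alpha(T'-T),\qquad\psi=\cosh\big((\xi-\xi_j)_+/l_j\big)-1 .
\]
Then $\int n\psi=0$ at time $T$, and
\[
\frac d{dt}\int n\psi=\int n^m\psi''+\int n(B\cdot\nu-V)\psi'\le\frac1{T'-T}\Big(\int n\psi+M\Big).
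\]
To justify this computation, continue $\psi$ linearly beyond a large value of $\xi$ and pass to the limit. It follows that $\int n\psi\le2M$. So for $d\ge l_j$, the mass in $\{\xi>\xi_j+d\}$ is at most $C\exp(-d/l_j)$.

Let $\varrho_j=N_j^{1/\kappa}/C$. If $n>N_{j+1}$ at a point with $\xi>\xi_j+d+\varrho_j$, then by H\"older continuity the ball of radius $\varrho_j$ about that point carries mass at least $N_j^{1+3/\kappa}/C$. This is impossible for $d=Cl_j\log(2+N_j^{-1})$ with $C$ large. We may therefore take $\xi_{j+1}=\xi_j+d+\varrho_j$. The increments are summable, and $n=0$ for
\[
\xi>\lim_j\xi_j,\qquad\text{where}\quad\lim_j\xi_j\le C\big(1+l_0\log(2+N^{-1})\big).
\]
Since $\nu$ is arbitrary, the proposition follows. \qed

\subsection{Proof of Proposition \ref{Pcomp}}
Let $\pi=\frac m\alpha\rho^\alpha$. In $\{\rho>0\}$ this function is $C^2$ and satisfies
\[
-\Delta\pi=3\beta-b\rho .
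\]
Its positive superlevel sets are bounded. At a maximum point we find $b\rho\le3\beta$, so the right side is nonnegative everywhere. Integration over superlevel sets, the coarea formula and the isoperimetric inequality give, as in \cite{Ta}, that $\pi^\#$ is locally absolutely continuous and
\begin{equation}\label{tal}
-\frac{d\pi^\#}{ds}\le\frac{3\beta s-bk_\rho(s)}{P(s)^2}\qquad\text{for a.e. }s\in(0,|\{\rho>0\}|).
\end{equation}
The same reasoning gives $b\rho_b\le3\beta$. So $bU_{\rho_b}+\frac\beta2|y|^2$ is radial and subharmonic, and by \eqref{EL}, $\rho_b$ is radially nonincreasing. Consequently $\pi_b=\frac m\alpha\rho_b^\alpha$ satisfies \eqref{tal}, with $\rho_b$ in place of $\rho$, as an equality.

We claim that $k_\rho\le k_{\rho_b}$. The difference $k_\rho-k_{\rho_b}$ is $C^1$ and tends to $0$ at $0$ and at $\infty$. Suppose that it has a positive maximum, and let $s_1$ be the largest maximum point. Then $k_{\rho_b}(s_1)<M$, so $\rho^\#(s_1)=\rho_b^\#(s_1)>0$. Near $s_1$, \eqref{tal} gives
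\[
(\pi^\#-\pi_b^\#)'\ge\frac{b\,(k_\rho-k_{\rho_b})}{P^2}\ge0 .
\]
Hence $\rho^\#\ge\rho_b^\#$ just to the right of $s_1$, and the difference is nondecreasing there. This contradicts the choice of $s_1$.

The claim gives $\int\rho^m\le\int\rho_b^m$ by the Hardy-Littlewood-P\'olya inequality, and $E(\rho)\le E(\rho_b)$ by \eqref{riesz}. \qed

\begin{thebibliography}{99}

\bibitem{BLL} A. L. Bertozzi, T. Laurent and F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, Math. Models Methods Appl. Sci. 22 (2012).

\bibitem{BDM} P. Biler, J. Dolbeault and P. A. Markowich, Large time asymptotics of nonlinear drift-diffusion systems with Poisson coupling, Transport Theory Statist. Phys. 30 (2001).

\bibitem{CGV} J. A. Carrillo, D. G\'omez-Castro and J. L. V\'azquez, Vortex formation for a non-local interaction model with Newtonian repulsion and superlinear mobility, arXiv:2007.01185.

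\bibitem{CT} J. A. Carrillo and G. Toscani, Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity, Indiana Univ. Math. J. 49 (2000).

\bibitem{CKL1} M. Chae, K. Kang and J. Lee, Global existence and temporal decay in Keller-Segel models coupled to fluid equations, Comm. Partial Differential Equations 39 (2014).

\bibitem{CKL2} M. Chae, K. Kang and J. Lee, Asymptotic behaviors of solutions for an aerotaxis model coupled to fluid equations, J. Korean Math. Soc. 53 (2016).

\bibitem{CE} A. Chodron de Courcel and C. Elbar, On a repulsion model with Coulomb interaction and nonlinear mobility, arXiv:2510.16894.

\bibitem{CHKK} Y.-S. Chung, S. Hwang, K. Kang and J. Kim, H\"older continuity of Keller-Segel equations of porous medium type coupled to fluid equations, arXiv:1701.02823.

\bibitem{DFLM} M. Di Francesco, A. Lorz and P. A. Markowich, Chemotaxis-fluid coupled model for swimming bacteria with nonlinear diffusion: global existence and asymptotic behavior, Discrete Contin. Dyn. Syst. 28 (2010).

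\bibitem{DLM} R. Duan, A. Lorz and P. A. Markowich, Global solutions to the coupled chemotaxis-fluid equations, Comm. Partial Differential Equations 35 (2010).

\bibitem{FK} A. Friedman and S. Kamin, The asymptotic behavior of gas in an $n$-dimensional porous medium, Trans. Amer. Math. Soc. 262 (1980).

\bibitem{HSZ1} Z. Hassan, W. Shen and Y. P. Zhang, The spreading of global solutions of chemotaxis systems with logistic source and consumption on $\R^N$, arXiv:2405.19428.

\bibitem{HSZ2} Z. Hassan, W. Shen and Y. P. Zhang, Chemotaxis models with nonlinear/porous medium diffusion, consumption, and logistic source on $\R^N$: I. Global solvability and boundedness, arXiv:2509.05494.

\bibitem{HZ} S. Hwang and Y. P. Zhang, Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts, arXiv:1906.04961.

\bibitem{J} C. Jin, Global bounded solution in three-dimensional chemotaxis-Stokes model with arbitrary porous medium slow diffusion, arXiv:2101.11235.

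\bibitem{KZ} I. Kim and Y. P. Zhang, Regularity properties of degenerate diffusion equations with drifts, arXiv:1711.11143.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LS} S. Luckhaus and Y. Sugiyama, Large time behavior of solutions in super-critical cases to degenerate Keller-Segel systems, M2AN Math. Model. Numer. Anal. 40 (2006).

\bibitem{N} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958).

\bibitem{SV} S. Serfaty and J. L. V\'azquez, Hydrodynamic limit of nonlinear diffusions with fractional Laplacian operators, arXiv:1205.6322.

\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis-Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.

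\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).

\bibitem{TW} Y. Tao and M. Winkler, Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant, J. Differential Equations 252 (2012).

\bibitem{Tu} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, Proc. Natl. Acad. Sci. USA 102 (2005).

\bibitem{W12} M. Winkler, Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops, Comm. Partial Differential Equations 37 (2012).

\bibitem{W18} M. Winkler, Global existence and stabilization in a degenerate chemotaxis-Stokes system with mildly strong diffusion enhancement, arXiv:1704.05648.

\end{thebibliography}
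\end{document}
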